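\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ds}{\mathbf{ds}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\DS}{\textsc{Dominating Set}}
\newcommand{\rDS}{$r$-\textsc{Dominating Set}}
\newcommand{\collapse}{$\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$}
\title{Kernels for \rDS{} on sparse graphs: the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drange et al.\ gave a linear kernel for \rDS{} on every class of bounded expansion, and Eickmeyer et al.\ gave an almost linear one on every nowhere dense class. We determine, for every fixed $r$, how the size of such kernels depends on the sparsity of the input. If the $6r$-shallow minors of a graph have density at most $d$, then one polynomial-time algorithm reduces it to
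\[
2^{O(d^{(r+1)/2})}\cdot k\ \text{ vertices for odd $r$},\qquad
2^{O(d^{r/2}\log d)}\cdot k\ \text{ vertices for even $r$}.
\]
The same factors appear in the almost linear kernel, with $d$ replaced by the order of an excluded shallow clique. For \DS{} on $K_h$-topological-minor-free graphs we get $2^{O(h)}k$ vertices.

We also prove matching lower bounds. Unless \collapse, no polynomial-time algorithm improves any of these exponents by more than a constant factor, even at the price of an arbitrary polynomial in $k$. For domination cores the bounds are tight unconditionally.
\end{abstract}

\section{Introduction}

\paragraph{Domination and kernelization.}
A vertex \emph{$r$-dominates} all vertices within distance $r$ of it. A \emph{$(Z,r)$-dominator} in a graph $G$ is a set that $r$-dominates every vertex of $Z$. Let $\ds_r(G,Z)$ be the least size of such a set, and let $\ds_r(G)=\ds_r(G,V(G))$. The problem \rDS{} asks whether $\ds_r(G)\le k$, and \DS{} is the case $r=1$. A \emph{kernel} shrinks an instance, in polynomial time, to an equivalent one whose size is bounded in terms of $k$.

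The linear kernel for \DS{} on planar graphs~\cite{AFN} was extended in several steps to graphs with an excluded topological minor~\cite{FLST}. Drange et al.~\cite{Drange} then obtained a linear kernel for \rDS{} on classes of bounded expansion, and one of size $O(k^{1+\varepsilon})$ for $r=1$ on nowhere dense classes. Building on~\cite{KRS}, Eickmeyer et al.~\cite{Eick} extended the latter result to all $r$. For $r>1$ these kernels are annotated: only a specified set of vertices has to be dominated. Later work treated other variants of domination~\cite{ER} and gave polynomial kernels on some dense classes~\cite{DMMSV}.

\paragraph{Sparsity.}
Let $\nabla_i(G)$ be the maximum of $|E(H)|/|V(H)|$ over the \emph{$i$-shallow minors} $H$ of $G$, that is, minors whose branch sets have radius at most $i$. Call $G$ \emph{$(h,R)$-free} if it contains no subdivision of $K_h$ whose paths all have length at most $R$. A class has \emph{bounded expansion} if each $\nabla_i$ is bounded on it. It is \emph{nowhere dense} if for each $R$ there is an $h$ such that all its members are $(h,R)$-free~\cite{NO}. For an integer $d$, the bound $\nabla_i(G)\le d$ implies that $G$ is $(2d+2,2i+1)$-free.

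The results above settle the dependence on $k$, up to the $\varepsilon$. The dependence on the class is much less understood. Drange et al.\ estimate their constant for $r=1$ as $2^{\mathrm{poly}(\nabla_2)}$, and note that the earlier kernels for excluded minors have multiply exponential constants. For general $r$, their constant comes from centered colorings and depends on $\nabla_p$ for some $p=2^{O(r)}$. The constant in~\cite{Eick} is an unspecified function of the class. We know of no earlier tight bound, even for $r=1$.

\paragraph{Kernelization results.}
Throughout, $r\ge1$ is fixed, $h\ge3$, $d\ge 2$ and $k\ge1$ are integers, and logarithms are binary. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$, and the degrees of running times, depend only on $r$ unless indicated otherwise. Put
\[
\varphi_r(x)=\begin{cases}x^{(r+1)/2}&\text{if $r$ is odd,}\\ x^{r/2}\log x&\text{if $r$ is even.}\end{cases}
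\]
For $r=1,2,3,4$ this is $x$, $x\log x$, $x^2$, $x^2\log x$. Our main theorem is exponential only in the order of an excluded shallow clique, and polynomial in the density.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given $h$, $k$ and an $(h,12r)$-free graph $G$, either correctly reports that $\ds_r(G)>k$, or finds sets $Z\subseteq W\subseteq V(G)$ with $\ds_r(G[W],Z)=\ds_r(G)$ and
\[
|W|\le 2^{O(\varphi_r(h))}\cdot\max(2,\nabla_{3r}(G))^{O(1)}\cdot k .
\]
If $r=1$, then also $\ds_1(G[W])=\ds_1(G)$.
\end{theorem}

\begin{corollary}\label{cor:linear}
The bound on $|W|$ is $2^{O(\varphi_r(d))}k$ for graphs with $\nabla_{6r}(G)\le d$, and $2^{O(\varphi_r(h))}k$ for $K_h$-topological-minor-free graphs. In particular, \DS{} has a kernel with $2^{O(h)}k$ vertices on $K_h$-topological-minor-free graphs, and hence on $K_h$-minor-free graphs.
\end{corollary}

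\begin{theorem}\label{thm:nd}
For every $\varepsilon>0$ there is $R=R(r,\varepsilon)$ such that, on $(h,R)$-free graphs, the bound in Theorem~\ref{thm:main} can be replaced by
$|W|\le 2^{O(\varphi_r(h))}\cdot h^{O_\varepsilon(1)}\cdot k^{1+\varepsilon}$.
\end{theorem}

\paragraph{Lower bounds.}
The function $\varphi_r$ cannot be improved, including its logarithmic factor. A \emph{compression} maps an instance to a string whose membership in some fixed language gives the answer. A kernel with $n$ vertices is a compression into $O(n^2)$ bits.

\begin{theorem}\label{thm:lower}
For all $r$ and $R$ there is $\gamma>0$ such that the following hold for every constant $c$, unless \collapse.
\begin{enumerate}[(a)]
\item No polynomial-time algorithm, given $(G,k,d)$ with $\nabla_R(G)\le d$, compresses the instance $(G,k)$ of \rDS{} into $O(2^{\gamma\varphi_r(d)}k^c)$ bits.
\item No polynomial-time algorithm, given $(G,k,h)$ with $G$ being $K_h$-minor-free, compresses the instance $(G,k)$ of \DS{} into $O(2^{h/3}k^c)$ bits.
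\end{enumerate}
\end{theorem}

As $R$ is arbitrary, part (a) matches Theorems~\ref{thm:main} and~\ref{thm:nd} and the first bound of Corollary~\ref{cor:linear}. It concerns algorithms that, like ours, are polynomial for all values of $d$ at once. The next statement has no such restriction. Following~\cite{Drange}, call $Z$ an \emph{$r$-domination core} if every minimum $(Z,r)$-dominator $r$-dominates the whole graph. The set $Z$ that we construct for Theorem~\ref{thm:main} is such a core.

\begin{theorem}\label{thm:core}
For every sufficiently large $q$ there are graphs $G$ of treewidth $O(q)$, with $\ds_r(G)$ arbitrarily large, in which every $r$-domination core has at least $2^{\Omega(\varphi_r(q))}\ds_r(G)$ vertices.
\end{theorem}

\paragraph{Our techniques.}
From~\cite{Drange} we keep the two phases, which reduce first the dominatees and then the dominators, and the exchange argument along walks of length $3r$. We replace their closure by a \emph{tower} of sets, one for each step of a walk. A tower splits the dominatees into few classes, in such a way that each class can be treated as if the budget were $O(h)$ rather than $k$. Towers are built by packing paths, in the spirit of the clique-based count of neighborhoods in~\cite{Gaj}.

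It remains to find an irrelevant vertex in any set of $2^{C\varphi_r(h)}$ vertices when the budget is $O(h)$. That some bound in terms of $h$ suffices is the Helly property studied in~\cite{FPST}. To get the right bound, we search for a vertex $z$ that is the only one missed by an unknown set $D$. The search resembles the clique versus independent set protocol of Yannakakis~\cite{Yan}. We repeatedly pick a vertex on many short paths between candidates for $z$ and candidates for $D$, and ask about it on the side to which it is closer. A count similar to those in proofs of uniform quasi-wideness~\cite{PST} shows that a fixed vertex gives only $O(h^s)$ informative answers within distance $s$. This explains the exponent of about $r/2$. For odd $r$ we save a logarithm by handling the middle vertices in batches with universal families, a device also used for representative sets~\cite{FLPS}.

The lower bounds use a gadget of small treewidth that is related to Soko\l owski's constructions of long half graphs in graph powers~\cite{Sok}. It serves as an instance selector in a composition. Selecting by a choice of dominators appears in~\cite{DLS}, and synchronizing many local selections appears in~\cite{BKRTW}.

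\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} lists the tools and introduces towers. Section~\ref{sec:kernel} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:linear}, Section~\ref{sec:nd} proves Theorem~\ref{thm:nd}, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:concl} states what remains open. Two lemmas marked with $\star$ adapt known arguments and are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and known results}

We write $[n]=\{1,\dots,n\}$ and $N^s[v]$ for the ball of radius $s$ around $v$. ``Dominates'' always means ``$r$-dominates''. We abbreviate $\nabla=\max(2,\nabla_{3r}(G))$. The graph $G\bullet K_c$ arises from $G$ by replacing vertices with copies of $K_c$ and edges with complete bipartite graphs. A \emph{topological $i$-shallow minor} of $G$ is a graph that has a subdivision in $G$ with paths of length at most $2i+1$. The maximum density $\widetilde\nabla_i(G)$ of such graphs satisfies~\cite[Corollary~4.1]{NO}
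\begin{equation}\label{eq:top}
\widetilde\nabla_i(G)\le\nabla_i(G)\le4\bigl(4\widetilde\nabla_i(G)\bigr)^{(i+1)^2}.
\end{equation}

\begin{proposition}[{\cite[Section~2]{Drange}}]\label{prop:old}
Let $G$ be a graph and $Z\subseteq V(G)$.
\begin{enumerate}[(a)]
\item $\nabla_i(G\bullet K_c)\le4(8c(i+c)\nabla_i(G)+4c)^{(i+1)^2}$.
\item Given $k$, in polynomial time one can either conclude that $\ds_r(G,Z)>k$ or find a $(Z,r)$-dominator of size $\nabla^{O(1)}k$.
\item In polynomial time one can find $W\supseteq Z$ with $|W|\le\nabla^{O(1)}|Z|$ such that vertices of $Z$ at distance at most $r$ in $G$ have the same distance in $G[W]$.
\item Let $G'$ arise from $G$ by adding vertices $v,v'$ and joining $v$, by new paths of length $r$, to $v'$ and to each vertex of $V(G)\setminus Z$. Then $\ds_r(G')=\ds_r(G,Z)+1$, and $\nabla_i(G')\le\max(\nabla_i(G)+1,2)$ for all $i$.
\end{enumerate}
\end{proposition}

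Part (b) rests on an algorithm of Dvo\v r\'ak~\cite{Dv13}. The procedure for (c) uses a threshold that depends on $\nabla_{r-1}(G)$. It preserves distances for any threshold, so one can try all thresholds and keep the smallest output.

\begin{proposition}[{\cite{AKS}; see \cite[Section~3.2]{FS}}]\label{prop:aks}
A graph with $n$ vertices and $\epsilon n^2$ edges contains the graph obtained from the clique on $\lfloor\epsilon^{3/2}n^{1/2}\rfloor$ vertices by subdividing each edge once.
\end{proposition}

\begin{proposition}[\cite{NSS}]\label{prop:nss}
For $1\le t\le n$ one can compute, in time $2^{O(t)}n^{O(1)}$, an \emph{$(n,t)$-universal family}: a set of $2^{O(t)}\log(n+1)$ vectors in $\{0,1\}^n$ that shows all $2^t$ patterns on every $t$ coordinates.
\end{proposition}

\subsection{Two consequences of excluding a shallow clique}

The first lemma is a shallow version of a theorem of Lee and Oum~\cite{LO}. The second is a form of the known link between flows of low congestion and clique minors~\cite{BLR}.

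\begin{lemma}[$\star$]\label{lem:cliques}
An $(h,2)$-free graph on at most $n$ vertices, $n\ge2$, has at most $2^{O(h)}n^{O(1)}$ cliques.
\end{lemma}

\begin{lemma}[$\star$]\label{lem:pivot}
For every $h$ and $0<\eta\le1$ there is $\delta=(\eta/h)^{O(1)}$ with the following property. Let $A,B$ be nonempty vertex sets in an $(h,12r)$-free graph, and suppose that at least $\eta|A||B|$ pairs in $A\times B$ are at distance at most $r$. Then there are a vertex $w$ and $s\in\{0,\dots,r\}$ with
\[
|N^s[w]\cap A|\ge\delta|A|\qquad\text{and}\qquad|N^{r-s}[w]\cap B|\ge\delta|B|.
\]
\end{lemma}

\subsection{Towers and the number of profiles}

From here to the end of Section~\ref{sec:kernel}, the graph $G$ is $(h,12r)$-free.

\begin{definition}
A \emph{tower of height $\ell\le3r$} consists of vertex sets $Y_0\supseteq\dots\supseteq Y_\ell$ and families $\mathcal P_1,\dots,\mathcal P_\ell$ of paths. Each $\mathcal P_s$ is inclusion-maximal subject to these conditions: its paths have length between $1$ and $2s$, meet $Y_s$ exactly in their ends, are internally disjoint, and have different pairs of ends. We require that $Y_{s-1}$ contain all vertices of these paths. Let $H_s$ be the graph on $Y_s$ whose edges are the pairs of ends.
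\end{definition}

To \emph{extend} a tower by a set $Q$, first add $Q$ to $Y_\ell$. Then, for $s=\ell,\dots,1$, choose $\mathcal P_s$ anew, greedily, and add $Y_s$ and the vertices of $\mathcal P_s$ to $Y_{s-1}$. Sets only grow in this process. The \emph{tower on $X$} is the extension of the empty tower by $X$.

Since $H_s$ is a topological $3r$-shallow minor of $G$, it has at most $\nabla|Y_s|$ edges. So the tower on $X$ has $|Y_0|\le\nabla^{O(1)}|X|$. We also use the trivial bound of $|Y_s|^2$ edges. It shows that $p$ extensions of the empty tower, by at most $K$ vertices each, give $|Y_0|\le(2pK)^{O(1)}$.

A walk $p_0\dots p_s$ with $s\le\ell$ is \emph{open} if $p_i\notin Y_i$ for all $i$. Otherwise it is \emph{stopped at $(p_i,i)$}, where $i$ is the least index with $p_i\in Y_i$. Every walk of length at most $\ell$ that ends in $Y_\ell$ is stopped. Let $M_i(x)$ be the set of all $v$ such that some walk starting in $x$ is stopped at $(v,i)$. Clearly $M_i(x)\subseteq N^i[x]$. The \emph{profile} of $x$ is $(M_0(x),\dots,M_\ell(x))$, and it can be computed in polynomial time. A vertex $x\in Y_0$ has the profile $(\{x\},\emptyset,\dots,\emptyset)$. All other vertices have $M_0(x)=\emptyset$.

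\begin{lemma}\label{lem:profiles}
\begin{enumerate}[(a)]
\item For $s\ge1$, the set $M_s(x)$ is a clique of $H_s$, and so $|M_s(x)|\le h-1$.
\item If $\ell\ge r$, then the profile of $x$ determines $N^r[x]\cap Y_\ell$.
\item The tower on a nonempty set $X$ has at most $2^{O(h)}\nabla^{O(1)}|X|$ different profiles.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v,v'\in M_s(x)$ be distinct. The corresponding walks of length $s$ avoid $Y_{s-1}$ before their last vertices. So their union contains a $v$--$v'$ path of length at most $2s$ with no internal vertex in $Y_{s-1}$. By the maximality of $\mathcal P_s$, we have $vv'\in E(H_s)$. A clique on $h$ vertices in $H_s$ would contradict the assumption on $G$.

(b) A path of length at most $r$ from $x$ to $y\in Y_\ell$ is stopped. Hence $\dist(x,y)\le r$ if and only if $i+\dist(v,y)\le r$ for some $i$ and some $v\in M_i(x)$.

(c) It suffices to consider $x\notin Y_0$. Order each $H_s$ so that every vertex has at most $2\nabla$ earlier neighbors. Call the last vertex of a nonempty $M_s(x)$ its \emph{leader}. The graph $H_s$ is $(h,2)$-free because $4s\le12r$. By (a) and Lemma~\ref{lem:cliques}, the leader leaves $2^{O(h)}\nabla^{O(1)}$ possibilities for $M_s(x)$.

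To count the combinations of leaders, let $J$ be the graph on the pairs $(v,s)$, $s\ge1$, at which some walk is stopped. Two pairs are adjacent if walks with a common start are stopped at them. The leaders of a profile form a clique with at most $\ell$ vertices in $J$.

Let $U(v,s)$ be the union of all walks of length $s$ stopped at $(v,s)$. It has radius at most $\ell$, and adjacent pairs have intersecting sets $U$. Suppose that a vertex $p$ has position $i$ on a walk from $x$ stopped at $(v,s)$, and also on a walk stopped at $(v',s)$, where $i\le s$. Splicing the walks at $p$ shows that $v'\in M_s(x)$. By (a), $p$ therefore lies in at most $c=\ell(\ell+1)h$ sets $U(v,s)$. Giving these sets different copies of $p$ shows that $J$ is an $\ell$-shallow minor of $G\bullet K_c$. By Proposition~\ref{prop:old}(a), $J$ is $(h\nabla)^{O(1)}$-degenerate. So it has at most $(h\nabla)^{O(1)}|Y_0|$ cliques with at most $\ell$ vertices.
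\end{proof}

The profile of a vertex changes when the tower is extended. The next lemma bounds the total change, regardless of the number of extensions.

\begin{lemma}\label{lem:history}
Consider a sequence of towers obtained by successive extensions, a vertex $x$, and $0\le s\le\ell$. Fewer than $2h^s$ pairs $(v,i)$ with $i\le s$ satisfy $v\in M_i(x)$ in at least one of the towers.
\end{lemma}

\begin{proof}
Say that these pairs \emph{appear}, and let $n_s$ be their number plus one. Then $n_0\le2$. For $s\ge1$, cut the sequence into periods, starting a new period with each tower in which some pair $(v,i)$ with $i<s$ appears for the first time. There are at most $n_{s-1}$ periods.

Suppose that a walk from $x$ of length less than $s$ is open in one tower and is stopped at $(v,i)$ in the next. Then $v$ has only now entered $Y_i$, so $(v,i)$ appears for the first time and a new period starts. Thus, within a period, such walks stay open and $M_s(x)$ can only grow. By Lemma~\ref{lem:profiles}(a), each period contributes at most $h-1$ pairs $(v,s)$. Hence $n_s\le n_{s-1}+(h-1)n_{s-1}=hn_{s-1}$.
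\end{proof}

\section{A kernel for graphs without shallow cliques}\label{sec:kernel}

Put $m=3rh$ and $\rho=\lfloor r/2\rfloor$.

\subsection{Reducing dominatees}

\begin{theorem}\label{thm:dcore}
Given $Z_0\subseteq V(G)$ and $k$, in polynomial time one can either conclude that $\ds_r(G,Z_0)>k$, or find $Z\subseteq Z_0$ with $|Z|\le2^{O(\varphi_r(h))}\nabla^{O(1)}k$ such that every minimum $(Z,r)$-dominator dominates $Z_0$.
\end{theorem}

We derive this from a statement in which $k$ does not occur.

\begin{lemma}\label{lem:local}
There is a constant $C=C(r)$ such that, given a set $S$ of at least $\Lambda=2^{\lceil C\varphi_r(h)\rceil}$ vertices, one can find in polynomial time a vertex $z\in S$ with the following property: every set of at most $m$ vertices that dominates $S\setminus\{z\}$ also dominates $z$.
\end{lemma}

\subsubsection{Reduction to a small budget}

\begin{proof}[Proof of Theorem~\ref{thm:dcore}, assuming Lemma~\ref{lem:local}]
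By Proposition~\ref{prop:old}(b), we may assume that we have a $(Z_0,r)$-dominator $X$ of size $\nabla^{O(1)}k$. Build the tower of height $3r$ on $X$, and partition $Z_0$ into classes of equal profile. From each class $S$, remove vertices given by Lemma~\ref{lem:local} one at a time, until a set $S'$ of fewer than $\Lambda$ vertices is left. Then
\begin{equation}\label{eq:local}
\text{every set of at most $m$ vertices that dominates $S'$ dominates $S$.}
\end{equation}
Let $Z$ be the union of the sets $S'$. Its size is as required by Lemma~\ref{lem:profiles}(c), since $h\le\varphi_r(h)$.

Let $D$ be a minimum $(Z,r)$-dominator, and suppose that it misses a vertex $z$ of a class $S$. Then $S\ne S'$, so $|S|>1$ and $M_0(z)=\emptyset$. The set $M=\bigcup_iM_i(z)$ therefore has at most $m$ vertices. Let $D_S$ consist of the vertices of $D$ that end an open walk of length at most $r$ starting in $S$.

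Take $a\in S'$ and a path of length at most $r$ from $a$ to a vertex $u\in D$. If it were stopped at $(v,i)$, then $v\in M_i(a)=M_i(z)$, and $\dist(z,u)\le i+\dist(v,u)\le r$. So the path is open, and $u\in D_S$. Thus $D_S$ dominates $S'$ but not $z$. By~\eqref{eq:local}, $|D_S|>m$.

Hence $D'=(D\setminus D_S)\cup M$ is smaller than $D$. We show that $D'$ dominates $Z$, which is a contradiction. Let $a\in Z$ be dominated by $u\in D_S$. Concatenate an open walk from $S$ to $u$, a path from $u$ to $a$, and a path from $a$ to $X$, each of length at most $r$. The resulting walk ends in $X=Y_{3r}$, so it is stopped at some $(v,i)$, and $v\in M$. This happens after the open part, so $v$ lies on one of the two paths. Hence $v$ dominates $a$.
\end{proof}

\subsubsection{Finding an irrelevant dominatee}

We now prove Lemma~\ref{lem:local}. A vertex that works for a subset of $S$ works for $S$, so assume that $|S|=\Lambda$. Call $z\in S$ \emph{critical} if some set $D$ of at most $m$ vertices dominates $S\setminus\{z\}$ but not $z$. We describe a search that marks all critical vertices and fewer than $\Lambda$ vertices in total. Any unmarked vertex can then be returned. The constant $C\ge2$ is chosen at the end, and hidden constants do not depend on it.

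Let $B_0$ contain one vertex $u$ for each possible value of $N^r[u]\cap S$. It suffices to consider sets $D\subseteq B_0$. The tower of height $r$ on $S$ has $\Lambda^{O(1)}$ vertices, so Lemma~\ref{lem:profiles}(a),(b) gives $|B_0|\le\Lambda^{O(h)}$.

\paragraph{States and cuts.}
A \emph{state} is $(A,B)$ with $A\subseteq S$ and $B\subseteq B_0$. In this proof a \emph{pair} is $(w,s)$ with $w\in V(G)$ and $0\le s\le r$. The \emph{$A$-cut} at $(w,s)$ removes $N^s[w]$ from $A$. The \emph{$B$-cut} removes $N^{r-s}[w]$ from $B$. The pair is \emph{live} in a state if each of the two cuts would remove something. Either cut kills the pair for good, because $A$ and $B$ will only shrink.

The pair is \emph{near}, \emph{middle} or \emph{far} according as $s$ is less than, equal to or greater than $(r+1)/2$. Near pairs have $s\le\rho$, and far pairs have $r-s\le\rho-1$. Middle pairs exist only for odd $r$, and have $s=\rho+1$ and $r-s=\rho$.

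\paragraph{Descents.}
For a state $(A,B)$, let $B^*$ be the set of vertices of $B$ that dominate at least $|A|/(2m)$ vertices of $A$. The state is \emph{terminal} if $|A|\le1$ or $B^*=\emptyset$. Otherwise Lemma~\ref{lem:pivot}, applied to $A$ and $B^*$ with $\eta=1/(2m)$, gives a live pair with $1/\delta=h^{O(1)}$. We find such a pair by exhaustive search in a fixed order and call it the \emph{pivot} of the state.

A \emph{descent} repeatedly cuts at the current pivot until the state is terminal. It uses the $A$-cut at a near pivot, the $B$-cut at a far pivot, and either cut at a middle pivot. A $B$-cut at a middle pivot is a \emph{deviation}. Each $A$-cut removes a $\delta$-fraction of $A$. Each $B$-cut leaves $A$ unchanged and removes a $\delta$-fraction of $B^*$. So every descent has at most $(2+\delta^{-1}\ln\Lambda)(2+\delta^{-1}\ln|B_0|)$ steps. Fix an integer upper bound $L=(h\log\Lambda)^{O(1)}$ on this number with $L\ge h$, and put $\tau=\lceil\log L\rceil$.

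To \emph{explore} a state, follow all descents from it, as long as they have made at most $\tau$ deviations. Whenever a state with $|A|=1$ is reached, mark the vertex of $A$. Let $Q$ be the set of pivots of the visited states, and let $Q'$ be the set of middle pairs in $Q$. All pairs in $Q$ are live in the explored state. A visited state is determined by the number of steps and the positions of the deviations. So at most $K$ states are visited, where
\[
K=L+1\quad\text{for even $r$},\qquad K=(L+1)^{\tau+1}\quad\text{for odd $r$}.
\]

\paragraph{The search.}
Start with the state $(S,B_0)$ and the empty tower of height $r$. At each node of the search, explore the current state and extend the tower by the vertices of the pairs in $Q$. Then branch over all of the following moves, applied to the current state.
\begin{itemize}
\item A \emph{single move} chooses a near or far pair $(v,s)$ with $v\in Y_0$. It applies the $B$-cut if the pair is near, and the $A$-cut if it is far.
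\item A \emph{batch move of weight $t$}, where $\tau\le t\le|Q'|$, chooses a vector from a $(|Q'|,t)$-universal family. At each pair of $Q'$ it applies the cut named by the corresponding bit.
\end{itemize}
On each branch we allow at most $P=8rh^\rho$ single moves, and batch moves of total weight at most $T$. Here $T=Ph$ for odd $r$, and $T=0$ for even $r$.

\begin{claim}
Every critical vertex is marked.
\end{claim}

\begin{proof}
Let $z$ be critical, as witnessed by $D\subseteq B_0$. Call the $A$-cut at $(w,s)$ \emph{safe} if $\dist(z,w)>s$, and the $B$-cut \emph{safe} if $\dist(D,w)>r-s$. At least one of them is safe, since $D$ does not dominate $z$. Safe cuts preserve $z\in A$ and $D\subseteq B$. A state with these two properties is terminal only if $A=\{z\}$. Indeed, if $|A|\ge2$, then $D$ dominates at least half of $A$, and so $D$ meets $B^*$.

We follow one branch that uses only safe cuts. Call a pair $(v,s)$ \emph{relevant} if, in one of the towers built on this branch so far,
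\begin{itemize}
\item $s\le(r+1)/2$ and $v\in M_s(z)$, or
\item $s\ge(r+1)/2$ and $v\in M_{r-s}(u)$ for some $u\in D$.
\end{itemize}
By Lemma~\ref{lem:history}, at most $2h^\rho+2mh^{\rho-1}\le P$ near and far pairs ever become relevant. For odd $r$, at most $2h^{\rho+1}+2mh^\rho\le T$ middle pairs do. Each single move that we choose will kill a live relevant pair that is near or far. Each batch move of weight $t$ will kill $t$ live relevant middle pairs. Our moves will therefore be allowed. As the search is finite, it suffices to show that at every node, after the tower is extended, either $z$ has been marked or such a move exists.

Suppose first that some relevant near or far pair is live. If it is near, its $A$-cut is unsafe, so its $B$-cut is safe. If it is far, its $B$-cut is unsafe, so its $A$-cut is safe. We make the corresponding single move.

Now suppose that every live relevant pair is a middle pair. We show the following for each $(w,s)\in Q$.
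\begin{itemize}
\item[($*$)] If $s\le(r+1)/2$ and the $A$-cut is unsafe, or $s\ge(r+1)/2$ and the $B$-cut is unsafe, then $(w,s)$ is a relevant middle pair.
\end{itemize}
Recall that $(w,s)$ is live and $w\in Y_r$. In the first case, a shortest path from $z$ to $w$ is stopped at some $(v,i)$ with $i+\dist(v,w)\le s$. The pair $(v,i)$ is relevant. It is live, since $z\in N^i[v]$ and $N^{r-i}[v]\supseteq N^{r-s}[w]$. So it is a middle pair, which forces $i=s$ and $v=w$. In the second case, a shortest path from some $u\in D$ to $w$ is stopped at $(v,i)$ with $i+\dist(v,w)\le r-s$. The pair $(v,r-i)$ is relevant. It is live, since $u\in N^i[v]$ and $N^{r-i}[v]\supseteq N^s[w]$. So it is a middle pair, which forces $r-i=s$ and $v=w$. This proves ($*$).

Consider the descent that deviates exactly when the $A$-cut at a middle pivot is unsafe. While it has made at most $\tau$ deviations, its pivots lie in $Q$, and by ($*$) its cuts are safe. If it ends with at most $\tau$ deviations, then it ends with $A=\{z\}$, and $z$ is marked.

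Otherwise its first $\tau$ deviations occur at $\tau$ different pairs of $Q'$, which are relevant by ($*$). So the number $t$ of relevant pairs in $Q'$ is at least $\tau$. Some vector of the $(|Q'|,t)$-universal family names a safe cut at each of these $t$ pairs. At the other pairs of $Q'$ both cuts are safe, by ($*$). This vector gives the required batch move.
\end{proof}

\begin{claim}
If $C$ is large enough, then the search visits fewer than $\Lambda$ states in total.
\end{claim}

\begin{proof}
A branch has at most $P+T=h^{O(1)}$ moves, and $K\ge h$. So every tower has $K^{O(1)}$ vertices, and a single move can be chosen in $K^{O(1)}$ ways. A batch move of weight $t$ can be chosen in $2^{O(t)}\log(K+1)=2^{O(t)}$ ways, because $\log K=O(\tau^2)$ and $t\ge\tau$. There are $2^{O(P+T)}$ possible sequences of types and weights of moves. Each node visits at most $K$ states, so the total is $2^{O(P\log K+T)}$.

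We have $\log L=O(\log h+\log C)=O(\log h\cdot\log C)$. Therefore
\[
P\log K+T=\begin{cases}O(h^\rho\log h\cdot\log C)&\text{for even $r$,}\\
O(h^\rho\log^2h\cdot\log^2C+h^{\rho+1})&\text{for odd $r$.}\end{cases}
\]
Both expressions are $O(\varphi_r(h)\log^2C)$. So the total is below $2^{C\varphi_r(h)}$ for a large constant $C$.
\end{proof}

Each visited state marks at most one vertex. Since $\Lambda\le|V(G)|$, the search, including the construction of the universal families, takes polynomial time. This proves Lemma~\ref{lem:local}.

\subsection{Reducing dominators}

The following annotated form of Theorem~\ref{thm:main} is suitable for iteration.

\begin{proposition}\label{prop:annot}
Given $Z_0\subseteq V(G)$ and $k$, in polynomial time one can either conclude that $\ds_r(G,Z_0)>k$, or find $Z\subseteq W\subseteq V(G)$ with $|W|\le2^{O(\varphi_r(h))}\nabla^{O(1)}k$ such that every minimum $(Z,r)$-dominator in $G[W]$ is a minimum $(Z_0,r)$-dominator in $G$.
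\end{proposition}

\begin{proof}
Take $Z$ from Theorem~\ref{thm:dcore}; we may assume that it is nonempty. Let $B$ contain one vertex $u$ for each possible value of $N^r[u]\cap Z$. Lemma~\ref{lem:profiles}(b),(c), applied to the tower of height $r$ on $Z$, gives $|B|\le2^{O(h)}\nabla^{O(1)}|Z|$. Obtain $W$ by applying Proposition~\ref{prop:old}(c) to $Z\cup B$.

Some minimum $(Z,r)$-dominator in $G$ lies in $B$, and it still dominates $Z$ in $G[W]$. Hence $\ds_r(G[W],Z)=\ds_r(G,Z)$. A minimum $(Z,r)$-dominator in $G[W]$ is therefore one in $G$, and it dominates $Z_0$ by Theorem~\ref{thm:dcore}. It is a minimum $(Z_0,r)$-dominator because $Z\subseteq Z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Z_0=V(G)$. If $r=1$, then a minimum $(Z,1)$-dominator in $G[W]$ dominates $G$, and hence also $G[W]$. So $\ds_1(G[W])=\ds_1(G[W],Z)=\ds_1(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
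If $\nabla_{6r}(G)\le d$, take $h=2d+2$. If $G$ is $K_h$-topological-minor-free, then all its topological minors have density $O(h^2)$~\cite{BT}, so $\nabla=h^{O(1)}$ by~\eqref{eq:top}.
\end{proof}

For $r>1$, Proposition~\ref{prop:old}(d) removes the annotation. Alternatively, attach a pendant path of length $2r$ to each vertex of $W\setminus Z$. Each such path needs a dominator that reaches no vertex of $Z$, and its midpoint dominates all of it. So the optimum grows by exactly $|W\setminus Z|$. This second construction preserves $(h,R)$-freeness and the absence of $K_h$ as a minor or topological minor.

\section{A kernel for nowhere dense graphs}\label{sec:nd}

We use a theorem of Dvo\v r\'ak~\cite{Dv07}; see also~\cite[Chapter~5]{NO}. For every $\beta>0$ there are $n_0$, $c_0$ and $\mu>0$ such that every graph with $n\ge n_0$ vertices and minimum degree at least $n^\beta$ contains a subdivision of $K_{\lfloor n^\mu\rfloor}$ with paths of length at most $c_0$.

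\begin{proof}[Proof of Theorem~\ref{thm:nd}]
Assume that $\varepsilon\le1$, and let $\beta>0$ be small. By the theorem just quoted, an $(h,c_0)$-free graph on at most $n$ vertices is $(n^\beta+n_0+h^{1/\mu})$-degenerate. Put $R=\max(12r,(6r+1)c_0)$. Every topological $3r$-shallow minor of an $(h,R)$-free graph is $(h,c_0)$-free. By~\eqref{eq:top}, an $(h,R)$-free graph on $n$ vertices thus has $\nabla\le h^{O_\beta(1)}n^{O(\beta)}$.

Apply Proposition~\ref{prop:annot} to $(G,V(G))$, then to the output $(G[W],Z)$, and so on, until the graph stops shrinking. The guarantee of the proposition composes, so correctness follows as for Theorem~\ref{thm:main}. The order $n$ of the final graph satisfies
\[
n\le2^{O(\varphi_r(h))}\,h^{O_\beta(1)}\,n^{c\beta}\,k
\]
for some $c=c(r)$. Choosing $\beta$ with $1-c\beta=1/(1+\varepsilon)$ gives the stated bound.
\end{proof}

\section{Hardness of smaller kernels}\label{sec:lower}

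\subsection{The selector}

Let $j=\lceil r/2\rceil$ and $q\ge2$. Put $b=2$ if $r$ is odd, and $b=q$ if $r$ is even. Let $\Omega=[b]^{q^j}$ and $t=|\Omega|$, so that $\log t=\varphi_r(q)$. We consider words over $[b]$ of length at most $q^j$. Two distinct words are \emph{siblings} if they differ only in the last letter.

The \emph{selector} has vertices $a_i(\nu)$ and $c_i(\nu)$ for all $0\le i<j$ and all nonempty words $\nu$ of length divisible by $q^i$. It also has a \emph{terminal} $a_j(\alpha)$ for each $\alpha\in\Omega$. The edges are as follows.
\begin{itemize}
\item For $i\ge1$, let $\nu'$ range over the $q$ longest prefixes of $\nu$, including $\nu$, whose lengths are divisible by $q^{i-1}$. Join $a_i(\nu)$ to each $a_{i-1}(\nu')$. If $i<j$, join $c_i(\nu)$ to each $c_{i-1}(\nu')$.
\item If $r$ is even, join $c_0(\nu)$ to $a_0(\nu')$ for every sibling $\nu'$ of $\nu$. If $r$ is odd, identify $c_0(\nu)$ with $a_0(\nu')$ for the unique sibling $\nu'$.
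\end{itemize}
Give $c_i(\nu)$ the \emph{height} $j-1-i$, and $a_i(\nu)$ the height $r-j+i$. Every edge joins consecutive heights, and terminals have height $r$. The vertices $c_{j-1}(\nu)$ have height $0$ and are called \emph{switches}. For $e\in[q]$, the switches with $|\nu|=eq^{j-1}$ form the $e$-th \emph{group}.

\begin{lemma}\label{lem:selector}
\begin{enumerate}[(a)]
\item For each $\alpha\in\Omega$ one can choose one switch per group so that all terminals except $a_j(\alpha)$ are dominated.
\item Every choice of at most one switch per group leaves some terminal undominated.
\item The selector has a tree decomposition with bags of size $O(q)$, indexed by the tree of words, in which $a_j(\alpha)$ lies in the bag of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the positions of a word into $q$ blocks of length $q^{j-1}$. A switch dominates a terminal only along a path of increasing height. From the switch $c_{j-1}(\nu)$ in group $e$, such paths reach exactly those $c_0(\nu')$ for which $\nu'$ is a prefix of $\nu$ ending in block $e$. The terminal $a_j(\alpha)$ is reached from exactly those $a_0(\nu'')$ for which $\nu''$ is a nonempty prefix of $\alpha$. So the switch dominates the terminal if and only if $\nu$ and $\alpha$ agree on the first $e-1$ blocks and differ on block $e$.

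For (a), choose the switches given by prefixes of $\alpha$. For (b), let block $e$ of $\alpha$ be the last block of the switch chosen in group $e$, if there is one, and arbitrary otherwise.

For (c), the bag of a word $\nu$ contains the following vertices:
\begin{itemize}
\item for each $i<j$, the vertices $a_i(\nu')$ and $c_i(\nu')$, where $\nu'$ ranges over the (at most) $q$ longest nonempty prefixes of $\nu$ of length divisible by $q^i$;
\item the vertices $a_0(\nu')$ and $c_0(\nu')$ for all one-letter extensions $\nu'$ of $\nu$;
\item the terminal $a_j(\nu)$, if $\nu\in\Omega$.
\end{itemize}
Every edge lies in a bag, and every vertex occupies a subtree. For odd $r$, note that two identified vertices both occur in the bag of the common parent.
\end{proof}

To \emph{guard} a group of vertices of height $0$, add a vertex of height $-r$, its \emph{guard}, and join it to each member by a new path of length $r$. Guards of disjoint groups have disjoint balls of radius $r$. So if there are $k$ guards, a set of at most $k$ vertices that dominates them has exactly one vertex in each ball and no other vertex. Among these vertices, only members of the groups can dominate a vertex of height $r$.

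\begin{proof}[Proof of Theorem~\ref{thm:core}]
Guard the $q$ groups of a selector, and let $Z$ consist of the guards and terminals. By Lemma~\ref{lem:selector}(a),(b), the minimum size of a $(Z,r)$-dominator is $q+1$. Apply Proposition~\ref{prop:old}(d) to get a graph $G'$ with $\ds_r(G')=q+2$. It has treewidth $O(q)$: put the guards and the new vertex $v$ into all bags, and give each new path a bag of its own.

For every terminal, $v$ and $q$ switches dominate all other vertices of $G'$. Hence, if a set omits a terminal, its minimum dominators are too small to dominate $G'$. The same holds in a disjoint union of copies of $G'$. So every core contains all $t=2^{\varphi_r(q)}$ terminals of each copy.
\end{proof}

\subsection{The composition}

We use the following consequence of the complementary witness lemma.

\begin{proposition}[\cite{DvM}]\label{prop:dvm}
Let $t(n)$ be polynomially bounded. Suppose that a polynomial-time algorithm maps any $t(n)$ words of length $n$ to a string of $O(t(n))$ bits, which lies in a fixed language if and only if one of the words is in \textsc{3-Sat}. Then \collapse.
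\end{proposition}

For every $n$ one can compute in polynomial time a CNF formula $\psi_n$, whose variables include $x_1,\dots,x_n$, with two properties.
\begin{itemize}
\item A word $w\in\{0,1\}^n$ is in \textsc{3-Sat} if and only if the assignment $x_i=w_i$ extends to a satisfying assignment of $\psi_n$.
\item The variable--clause incidence graph $I$ is connected, planar and of maximum degree at most $3$.
\end{itemize}
To see this, take the 3-CNF formula of the Cook--Levin theorem and connect it by clauses that each contain a fresh variable. Insert Lichtenstein's crossover gadgets~\cite{Lich}. Finally, replace each variable that occurs more than once by a cycle of implications among copies, one copy per occurrence, in the planar order.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Given words $w^\alpha\in\{0,1\}^n$ for $\alpha\in\Omega$, build a graph $G$ as follows.
\begin{itemize}
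\item For each variable $x$ of $\psi_n$, create a group of \emph{literals} $(x,\sigma,\alpha)$ of height $0$, for all $\sigma\in\{0,1\}$ and $\alpha\in\Omega$. A literal is \emph{admissible} unless $x=x_i$ and $\sigma\ne w^\alpha_i$ for some $i\in[n]$.
\item For each clause $F$, create a selector. Replace its terminal $a_j(\alpha)$ by at most four copies, the \emph{tests for $(F,\alpha)$}: one for $F$ itself, and one for each variable of $F$.
\item Join the test of $F$ to each $(x,\sigma,\alpha)$ such that $x=\sigma$ satisfies $F$. Join the test of a variable $x$ to each admissible $(x,\sigma,\alpha)$. All these connections are new paths of length $r$.
\item Guard every group of literals and every group of switches.
\end{itemize}
Let $Z$ consist of the guards and tests, and let $k$ be the number of guards. Heights extend to the new paths so that every edge joins consecutive heights.

\begin{claim}
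$\ds_r(G,Z)\le k$ if and only if some $w^\alpha$ is in \textsc{3-Sat}.
\end{claim}

\begin{proof}
Suppose that $w^\alpha$ extends to a satisfying assignment $(\sigma_x)$. Choose the literals $(x,\sigma_x,\alpha)$. In every selector, choose the switches given by Lemma~\ref{lem:selector}(a) for $\alpha$. These $k$ vertices dominate $Z$.

Conversely, a $(Z,r)$-dominator of size at most $k$ contains at most one vertex of each group. It can dominate a test only by a switch of the same selector or by a literal joined to the test. By Lemma~\ref{lem:selector}(b), each clause $F$ has an index $\alpha_F$ whose tests must all be dominated by literals. So for every variable $x$ of $F$, the vertex chosen in its group is an admissible literal $(x,\sigma_x,\alpha_F)$, and these values satisfy $F$. Since $I$ is connected, all $\alpha_F$ equal a single $\alpha$. Then $(\sigma_x)$ satisfies $\psi_n$ and extends $w^\alpha$.
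\end{proof}

\begin{claim}
$\nabla_R(G)=O_R(q)$.
\end{claim}

\begin{proof}
Give every vertex a \emph{site} in $I$. The literals of $x$, their guard and its paths have site $x$. Every other vertex was created for a clause, and that clause is its site. Adjacent vertices have equal or adjacent sites.

Take the union, bag by bag, of the decompositions of all selectors from Lemma~\ref{lem:selector}(c), with tests in place of terminals. Add all guards to all bags, and the literals with index $\alpha$ to the bag of $\alpha$. Give each new path a leaf bag of its own. In this tree decomposition of $G$, every bag has $O(q)$ vertices of each site.

Consider an $R$-shallow minor. The bags meeting a branch set form a subtree. Choose a branch set $V$ whose subtree has the deepest root. Every branch set adjacent to $V$ meets the bag at this root, and lies within distance $3R+1$ of the center of $V$. At most $3^{3R+2}$ sites occur within that distance, so $V$ has $O_R(q)$ neighbors. Thus every $R$-shallow minor is $O_R(q)$-degenerate.
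\end{proof}

Proposition~\ref{prop:old}(d) gives an equivalent instance $(G',k+1)$ of \rDS{} with $\nabla_R(G')\le d$ for an integer $d=O_R(q)$. Then $\varphi_r(d)\le c'\log t$ for a constant $c'=c'(r,R)$. Put $\gamma=1/(2c')$, and suppose that a compression as in (a) exists.

There is an absolute constant $a$ such that $k+1\le n^a$ whenever $n$ is large and $q\le n$. Choose the least $q\ge2$ with $t\ge n^{2ac}$. Raising $q$ by one multiplies $\log t$ by a bounded factor, so $t$ is polynomial in $n$ and $q=O(\log n)$. The construction takes polynomial time, and the compressed instance has $O(t^{1/2}n^{ac})=O(t)$ bits. Now apply Proposition~\ref{prop:dvm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Here $r=1$, and we are given $t=2^q$ words $w^\alpha$, for $\alpha\in\{0,1\}^q$. In $I$, replace each variable $x$ by a path consisting of a literal $(x,0)$, a guard and a literal $(x,1)$. Make each clause adjacent to the literals that satisfy it. The graph stays planar, because $x$ had degree at most three. Add $q$ more such paths, for new variables $y_1,\dots,y_q$. For all $\alpha$ and $i\in[n]$, add a test adjacent to $(x_i,w^\alpha_i)$ and to $(y_e,1-\alpha_e)$ for every $e\in[q]$. Let $Z$ consist of the guards, clauses and tests, and let $k$ be the number of guards.

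A $(Z,1)$-dominator of size at most $k$ may be assumed to consist of one literal per variable. If it sets $y=\alpha$, then the $y$-literals dominate all tests except those with index $\alpha$, and these force $x_i=w_i^\alpha$. So $\ds_1(G,Z)\le k$ if and only if some $w^\alpha$ is in \textsc{3-Sat}.

Apply Proposition~\ref{prop:old}(d). Deleting the new vertex $v$ and the $2q$ $y$-literals leaves a planar graph, so the result is $K_h$-minor-free for $h=2q+6$. As before, $k+1\le n^a$. Take the least $q$ with $t\ge n^{3ac}$. A compression as in (b) then gives $O(t^{2/3}n^{ac})=O(t)$ bits, and Proposition~\ref{prop:dvm} applies.
\end{proof}

\section{Conclusions and Further Research}\label{sec:concl}

For every fixed $r$, the logarithm of the constant in the linear and almost linear kernels for \rDS{} is now known up to a constant factor, in terms of shallow density and of shallow cliques respectively. Three questions remain.

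First, for $r\ge2$ and $K_h$-minor-free graphs, we have shown that $2^{O(\varphi_r(h))}k$ is optimal only for cores. The graphs in the proof of Theorem~\ref{thm:lower}(a) may contain large clique minors at large depth. A kernel that replaces parts of the graph by gadgets could be smaller on minor-closed classes.

Second, Theorem~\ref{thm:lower} does not rule out a smaller constant for an algorithm with running time $f(d)\,n^{O(1)}$, where $f$ is arbitrary. By Theorem~\ref{thm:core}, such an algorithm could not keep a domination core.

Third, we have not optimized the depth $6r$ in Corollary~\ref{cor:linear}. For $r=1$, Drange et al.\ state their larger constant in terms of depth $2$. What is the least depth at which the optimal constant can be achieved?

\appendix
\section{Proofs deferred from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:cliques}]
Let $f(x)$ be the maximum number of cliques, including the empty one, in an $(h,2)$-free graph on at most $x$ vertices. By Proposition~\ref{prop:aks}, such a graph is $2hx^{2/3}$-degenerate, so $f(x)\le1+xf(2hx^{2/3})$. For $x\ge n_0=(2h)^{12}$ this gives $f(x)\le x^2f(x^{3/4})$. Hence $f(n)\le n^8f(n_0)$, and it remains to show that $\log f(n_0)=O(h)$.

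For $p\ge8h$ put $t=t(p)=\min(p/4,\,p^2/(2h^2))$. Every $(h,2)$-free graph on $p$ vertices has a vertex with at least $t$ non-neighbors. Otherwise a random set of $h$ vertices has, in expectation, at most $\binom h2\frac t{p-1}\le\frac{h^2t}{2p}\le\frac p4$ non-adjacent pairs. Each pair has at least $p-h-2t>p/4$ common neighbors outside the set. So the non-adjacent pairs of some $h$-set can be joined through distinct vertices, a contradiction.

Now enumerate the cliques of an $(h,2)$-free graph on at most $2p$ vertices. While more than $p$ vertices remain, pick a vertex with at least $t(p)$ non-neighbors and branch. Either the clique avoids the vertex, and we delete it. Or the clique contains it, and we delete it together with its non-neighbors. A branch has at most $p$ steps, of which at most $2p/t$ are of the second kind. So there are at most $\sum_{i\le2p/t}\binom pi\le(2t)^{2p/t}$ branches, and
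\[
\log f(2p)\le\log f(p)+\frac{2p}t\log(2t).
\]
For $p=2^ih$ with $i\ge3$, the last term is either $8ih/2^i$ or $8\log(p/2)$. Sum over the $O(\log h)$ values of $i$ with $p\le n_0$, and use $f(8h)\le2^{8h}$. This gives $\log f(n_0)=O(h+\log^2h)=O(h)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
Put $g=h^{2r+2}+1$, $t=\lceil g^2(8/\eta)^3\rceil$ and $\delta=\eta/(4(r+1)^2t^4)$. Fix a shortest path for each pair in $A\times B$ at distance at most $r$. Suppose that some vertex $w$ lies on at least $(r+1)\delta|A||B|$ of these paths. Then on at least $\delta|A||B|$ of them it has the same distance $s$ from the end in $A$. The corresponding pairs lie in $(N^s[w]\cap A)\times(N^{r-s}[w]\cap B)$, and we are done. We assume that there is no such vertex and find a short subdivision of $K_h$.

Sample $a_1,\dots,a_t\in A$ and $b_1,\dots,b_t\in B$ uniformly and independently. Let $\Gamma$ be the bipartite graph on two copies of $[t]$ in which $ij$ is an edge if $\dist(a_i,b_j)\le r$. Each edge carries the path fixed for its pair. With probability at least $\eta/2$, the graph $\Gamma$ has at least $\eta t^2/2$ edges. For $i\ne i'$ and $j\ne j'$, the probability that $ij$ and $i'j'$ are edges with intersecting paths is at most $(r+1)^2\delta$. Summed over all choices, this is at most $\eta/4$. So we can fix an outcome with at least $\eta t^2/2$ edges in which disjoint edges carry disjoint paths.

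By Proposition~\ref{prop:aks}, $\Gamma$ contains $K_g$ with each edge subdivided once. For distinct $i,j\in[g]$, let $Q_{ij}$ be the path carried by the edge from the $i$-th branch node towards the $j$-th. All paths $Q_{ij}$ with the same $i$ start in a common vertex $p_i$, and $Q_{ij}$ and $Q_{ji}$ end in a common vertex. Moreover, $Q_{ij}$ and $Q_{i'j'}$ are disjoint unless $i=i'$ or $\{i,j\}=\{i',j'\}$. In particular $p_i\notin Q_{ji}$, because $p_i$ lies on $Q_{il}$ for a third index $l$. For $i<j$, truncate $Q_{ij}$ just before its first vertex on $Q_{ji}$. The sets $V_i=\bigcup_jV(Q_{ij})$ are then disjoint and pairwise adjacent, and each has radius at most $r$.

We finish with a standard conversion to a topological minor; compare~\cite[Chapter~5]{NO}. For $i\in[h]$, take a breadth-first search tree of $G[V_i]$ rooted at $p_i$. Attach one leaf in each other set $V_j$, and keep only the paths from the root to these leaves. This tree has depth at most $r+1$ and $h^{2(r+1)}$ leaves, so some node $v_i$ has at least $h^2$ children. This gives $h^2$ \emph{legs}: paths from $v_i$ of length at most $r+1$ that share only $v_i$, end in different sets $V_j$, and otherwise stay in $V_i$.

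Greedily choose $h-1$ legs for each $i\in[h]$, so that all $h(h-1)$ chosen legs end in different sets $V_j$ with $j>h$. Fewer than $h^2$ sets are excluded at any step, so this is possible. Assign to each pair $\{i,i'\}\subseteq[h]$ its own leg of $v_i$ and its own leg of $v_{i'}$. Join their ends by a path of length at most $4r+1$ inside the two sets where they end. The result is a subdivision of $K_h$ with paths of length at most $6r+3\le12r$, a contradiction.
\end{proof}

\end{document}
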